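% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=1200
\nologo

\topmatter
\title Cocycles on a cone and the Kan construction \endtitle
\abstract
Let $K$ be the Kan group of a reduced CW-complex $Y$ and let $G$ be any Lie
group. A theorem of Huebschmann asserts that the natural map from the
realization of the cosimplicial manifold $\roman{Hom}(K,G)$ to the space
$\roman{Map}^o(Y,BG)$ of based maps is a weak $G$-equivariant homotopy
equivalence. We give a short direct proof. A map to $BG$ determines a cocycle
on a contractible $|K|$-space. Since $K$ is free, the cocycle extends over the
cone on that space, and at the apex it is a homomorphism. The argument yields a
genuine homotopy equivalence on the fixed points of every subgroup of $G$.
\endabstract
\endtopmatter

\document

\beginsection Introduction

In gauge theory, a flat connection is recorded by its holonomy, a homomorphism
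from the fundamental group of the base to the structure group. To record
arbitrary bundles by homomorphisms, one replaces the fundamental group by a
group which models the whole loop space. Let $Y$ be a reduced CW-complex, $K$
its Kan group \cite{8}, and $G$ a Lie group. {\smc Huebschmann} constructs a map
$$
\Phi\colon |\roman{Hom}(K,G)| \longrightarrow \roman{Map}^o(Y,BG)
$$
and proves that it is a weak $G$-equivariant homotopy equivalence
\cite{5, Theorem 1.7}. This underlies his finite dimensional approach to
lattice gauge theory \cite{6}. In \cite{5} it is left open whether $\Phi$ has a
homotopy inverse in general. The present note gives a simpler proof of the
theorem. Our version, Theorem 1.5 below, also provides a homotopy inverse, for
$\Phi$ itself and for its restriction to the fixed points of any subgroup of $G$.

\smallskip
The idea is the following. Write $\Gamma=|K|$, so that $Y\simeq B\Gamma$. A map
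$B\Gamma\to BG$ lifts to a map $F\colon E\Gamma\to EG$, and then
$F(p\gamma)=F(p)\,c(p,\gamma)$ for a cocycle $c$ with values in $G$. If $\Gamma$
had a fixed point $v$, then $c(v,\cdot)$ would be a homomorphism. So we create a
fixed point by coning off $E\Gamma$. The cone retracts onto $E\Gamma$, and
therefore $c$ extends over it, one free generator of $K$ at a time. The apex
carries the homomorphism we want, and the rays of the cone give the homotopy, by
an explicit formula.

\smallskip
The classification of bundles by homomorphisms from a loop group goes back to
{\smc Milnor} \cite{12} and {\smc Kan} \cite{7}. For the statement about mapping
spaces we know three earlier routes. The proof in \cite{5} filters both sides
by the skeleta of $Y$, shows that the filtrations give towers of fibrations, and
identifies the maps of fibres with iterated loop maps of the equivalence
$G\to\Omega BG$. A second argument, which we regard as folklore, starts from
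that same equivalence and from the fact that each $BK_q$ has the homotopy type
of a bouquet of circles. One checks that $\roman{Hom}(K,G)$ and
$[q]\mapsto\roman{Map}^o(BK_q,BG)$ are fibrant cosimplicial spaces and appeals
to the homotopy invariance of their realizations \cite{2, X.5}, which is again a
comparison of towers. The third route passes through the general equivalence
between the homotopy theories of groups and of based connected spaces. For
monoids, see {\smc Fuchs} \cite{3} and {\smc Vogt} \cite{18, 1.11}; a statement
for cofibrant groups is derived from the latter in the preprint \cite{1, 2.7}.

The proof below uses none of these results. It compares no fibrations of mapping
spaces and treats no special case first. The equivalence $G\simeq\Omega BG$ is
not an input; it comes out as the case of a circle. About $Y$ we need only Kan's
facts that $K$ is free and is a loop group for $Y$. They do not involve $G$, and
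they already enter the construction of $\Phi$ in \cite{5}.

\smallskip
The individual tools are old. The description of equivariant bundles by crossed
homomorphisms, that is, by sections of a semidirect product, is standard; see
\cite{4} and, for the use of $\roman{Map}(E\Gamma,G)$, \cite{9}. The induction in
Lemma 1.7 is the usual lifting argument for free simplicial groups
\cite{13, II.4}. The homotopy (1.2) is {\smc Segal's} \cite{15}. Detecting
homotopy equivalences by a relative lifting property is the method of
\cite{18, 2.7}. {\smc Rezk} \cite{14} also proves a theorem of this shape by
deforming cocycle data to homomorphisms; his source group is compact, his target
is an extension of a finite group by a torus, and his deformation comes from
Haar measure. The step we have not found elsewhere is the extension over the
cone followed by evaluation at the apex.

\smallskip
Spaces, products and mapping spaces are taken in the category of compactly
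generated weak Hausdorff spaces. There, realization of simplicial spaces
commutes with finite products \cite{10, 11.5}. We call $(W,A)$ an
{\it NDR-pair\/} if $A\subset W$ is a closed cofibration, and a {\it DR-pair\/}
if this inclusion is also a homotopy equivalence. We use two standard facts
\cite{16, 6.3}, \cite{17}.
\roster
\item"(i)" If $(W,A)$ and $(W',A')$ are NDR-pairs, so is
$(W\times W',\,A\times W'\cup W\times A')$. It is a DR-pair if one of the two
given pairs is.
\item"(ii)" If $(W,A)$ is a DR-pair, then $A$ is a retract of $W$. Moreover,
given a map from $W$ to the base of a Hurewicz fibration, every lift of it over
$A$ extends to a lift over $W$.
\endroster

\medskip\noindent{\bf 1. The comparison theorem}\smallskip\noindent
For a space $V$, let $EV$ be the realization of the simplicial space
$[q]\mapsto V^{q+1}$, whose faces omit an entry and whose degeneracies repeat
one. Its points are written $[v_0,\dots,v_q;u]$ with $u\in\Delta_q$. Any map
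$b\colon W\times V\to V'$ induces a map $Eb\colon W\times EV\to EV'$,
$$
Eb\,(w,[v_0,\dots,v_q;u])=[b(w,v_0),\dots,b(w,v_q);u]. \tag1.1
$$
A topological group $G$ acts diagonally on the right of $EG$. The quotient $BG$
is the realization of the nerve of $G$, the model used in \cite{6}. We write $*$
for the point of $EG$ given by the neutral element $e$, and also for its image
in $BG$. If $(G,e)$ is an NDR-pair, for instance if $G$ is a Lie group, then
$EG\to BG$ is a principal $G$-bundle and a Hurewicz fibration \cite{11, 8.2}.

Given two tuples in $G^{q+1}$ and a monotone map $\theta\colon[q]\to[1]$, form a
third tuple by taking its $i$-th entry from the first if $\theta(i)=0$ and from
the second if $\theta(i)=1$. This rule is simplicial. Its realization is a
homotopy $m_s\colon EG\times EG\to EG$ from the first projection to the second,
and
$$
m_s(a,a)=a,\qquad m_s(ag,a'g)=m_s(a,a')\,g\qquad(g\in G). \tag1.2
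$$
In particular, $m_s(\cdot,*)$ contracts $EG$.

\smallskip
Let $K$ be a {\it free\/} simplicial group. This means that there are sets
$X_q\subset K_q$ such that each $K_n$ is freely generated by the elements
$\alpha^*x$, one for each $q\le n$, each $x\in X_q$ and each monotone surjection
$\alpha\colon[n]\to[q]$. Put $\Gamma=|K|$. The spaces $\Gamma$, $E\Gamma$ and
$B\Gamma$ are realizations of simplicial sets, so they are CW-complexes, and
their base points are vertices. By the definition of realization, and since
$|K\times K|=\Gamma\times\Gamma$, a continuous homomorphism from $\Gamma$ to a
topological group $L$ is the same as a family of homomorphisms
$$
h_q\colon K_q\longrightarrow\roman{Map}(\Delta_q,L),\qquad q\ge0, \tag1.3
$$
compatible with the simplicial operators. For $L=\roman{Map}(T,G)$, such
families are precisely the maps from a space $T$ to the realization
$|\roman{Hom}(K,G)|$ of the cosimplicial space $[q]\mapsto\roman{Hom}(K_q,G)$.
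As $T$ is arbitrary, this identifies $|\roman{Hom}(K,G)|$ with the space
$\roman{Hom}(\Gamma,G)$ of continuous homomorphisms.

Now let $Y$ be a reduced CW-complex and $K$ its Kan group. By \cite{8}, $K$ is
free and is the structure group of a simplicial principal bundle, with
contractible total space, over the first Eilenberg subcomplex of the singular
complex of $Y$. Realizing this bundle and pulling it back to $Y$ gives a
principal $\Gamma$-bundle with contractible total space. Let
$\rho\colon Y\to B\Gamma$ be any based classifying map for it. By the exact
homotopy sequences and Whitehead's theorem, $\rho$ is a based homotopy
equivalence. The map of \cite{5} is
$$
\Phi\colon\roman{Hom}(\Gamma,G)\longrightarrow\roman{Map}^o(Y,BG),
\qquad \Phi(\phi)=B\phi\circ\rho. \tag1.4
$$
By functoriality of $B$, it is equivariant for the actions of $G$ by conjugation.

\proclaim{Theorem 1.5}
Let $Y$ be a reduced CW-complex and $G$ a Lie group, not necessarily compact or
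connected. For every subgroup $H$ of $G$, the map $\Phi$ restricts to a homotopy
equivalence between the spaces of $H$-fixed points. In particular, $\Phi$ is a
weak $G$-equivariant homotopy equivalence, and it is a homotopy equivalence of
the underlying spaces.
\endproclaim

We need one lemma. A {\it cocycle\/} on a right $\Gamma$-space $W$ is a map
$c\colon W\times\Gamma\to G$ such that
$$
c(w,\gamma\delta)=c(w,\gamma)\,c(w\gamma,\delta). \tag1.6
$$
Then $c(w,e)=e$ for all $w$. If $w$ is a fixed point, $c(w,\cdot)$ is a
homomorphism.

\proclaim{Lemma 1.7}
Let $W$ be a right $\Gamma$-space and $A$ an invariant subspace. If $(W,A)$ is a
DR-pair when the action is ignored, then every cocycle on $A$ extends to a
cocycle on $W$.
\endproclaim

\demo{Proof}
Let $L_W$ be the topological group $\roman{Map}(W,G)\times\Gamma$ with product
$$
(a,\gamma)(a',\delta)=\bigl(w\mapsto a(w)\,a'(w\gamma),\ \gamma\delta\bigr),
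$$
and define $L_A$ in the same way. Condition (1.6) says that
$\gamma\mapsto(c(\cdot,\gamma),\gamma)$ is a homomorphism. So we must lift a
continuous homomorphism $h\colon\Gamma\to L_A$ through the restriction
homomorphism $L_W\to L_A$. By (i) and (ii), $W\times\Delta_q$ retracts onto
$A\times\Delta_q\cup W\times\partial\Delta_q$. Hence, for any map
$\Delta_q\to L_A$, a lift given on $\partial\Delta_q$ extends to a lift on
$\Delta_q$.

Write $h$ in the form (1.3), and suppose that compatible lifts $\tilde h_n$ have
been chosen for $n<q$. We define $\tilde h_q$ on the basis of $K_q$. For
$x\in X_n$ with $n<q$, put $\tilde h_q(\alpha^*x)=\tilde h_n(x)\circ\alpha_*$.
For $x\in X_q$, the maps $\tilde h_{q-1}(d_ix)$ fit together to a lift of
$h_q(x)$ on $\partial\Delta_q$, which is empty if $q=0$. Let $\tilde h_q(x)$ be
an extension of this lift to $\Delta_q$. Compatibility with the faces and
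degeneracies between $K_q$ and $K_{q-1}$ need only be checked on basis elements,
where it holds by construction and by the inductive hypothesis. \qed
\enddemo

\demo{Proof of {\rm(1.5)}}
The centralizer $Z$ of $H$ is closed in $G$, so it is a Lie group, and
$\roman{Hom}(\Gamma,G)^H=\roman{Hom}(\Gamma,Z)$. Each point of $BG$ has a unique
representative $(g_1,\dots,g_q;u)$ in the nerve with all $g_i\ne e$ and $u$
interior, and conjugation preserves such representatives. Hence $(BG)^H$ is the
closed subspace $BZ$, and $\Phi^H$ is the map (1.4) for the group $Z$. Since
$\rho$ is a based homotopy equivalence, it remains to show that
$$
B\colon\roman{Hom}(\Gamma,G)\longrightarrow\roman{Map}^o(B\Gamma,BG) \tag1.8
$$
is a homotopy equivalence for every Lie group $G$. We prove the following.

\smallskip
{\sl Claim. Let $(T,T_0)$ be an NDR-pair, and let
$f\colon T\to\roman{Map}^o(B\Gamma,BG)$ and
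$\phi\colon T_0\to\roman{Hom}(\Gamma,G)$ be maps with $f_t=B\phi_t$ for
$t\in T_0$. Then $\phi$ extends over $T$ in such a way that
$f\simeq B\circ\phi$ relative to $T_0$.}
\smallskip

This suffices. With $f$ the identity and $T_0$ empty, it gives a map $\Psi$ such
that $B\Psi\simeq\roman{id}$. Applied to the resulting homotopy
$B\Psi B\simeq B$, with $(T,T_0)=\roman{Hom}(\Gamma,G)\times(I,\partial I)$, it
gives $\Psi B\simeq\roman{id}$.

\smallskip
{\it The cocycle.\/} Put $P=E\Gamma$. Since $(P,*)$ is a DR-pair, (i) and (ii)
give a continuous family of maps $F_t\colon P\to EG$ covering the $f_t$, with
$F_t(*)=*$ for all $t$ and $F_t=E\phi_t$ for $t\in T_0$. The points $F_t(p)$ and
$F_t(p\gamma)$ lie in one fibre of the principal bundle $EG\to BG$. So the
equation
$$
F_t(p\gamma)=F_t(p)\,c_t(p,\gamma) \tag1.9
$$
defines a cocycle $c$ on $T\times P$, where $\Gamma$ acts trivially on $T$. For
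$t\in T_0$ we have $c_t(p,\gamma)=\phi_t(\gamma)$.

\smallskip
{\it The homomorphism.\/} Let $C=(P\times I)/(P\times1)$ be the cone on
$P=P\times0$, with points $\langle p,s\rangle$, apex $v$, and action
$\langle p,s\rangle\gamma=\langle p\gamma,s\rangle$. Both $P$ and $C$ are
contractible, so $(C,P)$ is a DR-pair. By (i), so is
$(T\times C,\,T\times P\cup T_0\times C)$. Extend $c$ over $T_0\times C$ by
$c_t(w,\gamma)=\phi_t(\gamma)$, and then over $T\times C$ by Lemma 1.7. Since
$v$ is fixed,
$$
\phi_t=c_t(v,\cdot)
$$
is a homomorphism for every $t\in T$. This is the extension of $\phi$.

\smallskip
{\it The homotopy.\/} For $w\in C$ put
$b_t(w,\gamma)=c_t(w\gamma^{-1},\gamma)$. By (1.6), $b_t(w,e)=e$ and
$b_t(w\delta,\gamma\delta)=b_t(w,\gamma)\,c_t(w,\delta)$. Using (1.1), define
$$
F^s_t(p)=Eb_t\bigl(\langle p,s\rangle,\,p\bigr)\in EG,\qquad p\in P,\ s\in I.
$$
The two identities for $b_t$ give
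$$
F^s_t(*)=*,\qquad
F^s_t(p\delta)=F^s_t(p)\,c_t(\langle p,s\rangle,\delta). \tag1.10
$$
Thus the $F^s_t$ descend to based maps $f^s_t\colon B\Gamma\to BG$, which depend
continuously on $(s,t)$. If $s=1$ or $t\in T_0$, then
$b_t(\langle p,s\rangle,\cdot)=\phi_t$, so $F^s_t=E\phi_t$. Hence
$f^0\simeq B\circ\phi$ relative to $T_0$.

Finally, by (1.10) the map $F^0_t$ satisfies the same equation (1.9) as $F_t$.
By (1.2), so do the maps $p\mapsto m_s(F_t(p),F^0_t(p))$. These preserve the
base point, and they equal $E\phi_t$ when $t\in T_0$. They therefore descend to
a homotopy $f\simeq f^0$ relative to $T_0$. This proves the Claim and the
theorem. \qed
\enddemo

\smallskip\noindent
{\smc Remark.} The argument shows that (1.8) is a homotopy equivalence for every
free simplicial group $K$, countable or not, and every topological group $G$ for
which $(G,e)$ is an NDR-pair. In this form it does not use Kan's construction.
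The Lie hypothesis served only to ensure the NDR condition for $G$ and its
centralizers. We do not assert that the homotopy inverse can be chosen
$G$-equivariant.

\medskip\noindent{\bf 2. Bouquets and closed surfaces}\smallskip\noindent
We describe the inverse $\Psi$ in the lowest dimensions. Nothing here is needed
for the proof. Let $f\colon B\Gamma\to BG$ be a based map, with lift $F$ and
cocycle $c$ as above, and put $\phi=\Psi(f)$.

For the generators $x\in X_0$, Lemma 1.7 calls for a retraction of $C$ onto $P$,
and we may take $\langle p,s\rangle\mapsto m_s(p,*)$. It sends $v$ to $*$, so
that $F(*x)=*\,\phi(x)$. Thus $\phi(x)$ is the holonomy around the loop $x$,
read off from the lift $F$. When $Y$ is a bouquet of circles there are no other
generators. For a single circle, Theorem 1.5 is the equivalence
$G\simeq\Omega BG$.

For a closed orientable surface, $X_0$ consists of the usual generators
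$x_j,y_j$, and there is one more generator $r\in X_1$, with faces $e$ and
$\prod[x_j,y_j]$. The values of $c$ on the edge $r$ of $\Gamma$, together with
the extensions already chosen for its two ends, form a map from
$P\times\Delta_1\cup C\times\partial\Delta_1$ to $G$. Lemma 1.7 extends this map
over $C\times\Delta_1$. Along $v\times\Delta_1$ the extension is a path in $G$
joining $e$ to $\prod[\phi(x_j),\phi(y_j)]$. Holonomies together with such a
path make up a point of the homotopy fibre of the relator map, which is the
model of \cite{5, Section 2}. A homotopy inverse of $\Phi$ for surfaces is
sketched there by means of connections. In the present construction, each cell
of higher dimension costs one more retraction.

\medskip
\widestnumber\key{99}
\centerline{References}
\smallskip

\ref\no 1 \by I. Amrani
\paper The Friedlander-Milnor conjectures
\paperinfo preprint, arXiv:1511.06101 \endref

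\ref\no 2 \by A. K. Bousfield and D. M. Kan
\book Homotopy Limits, Completions and Localizations
\bookinfo Lecture Notes in Math. 304 \publ Springer \yr 1972 \endref

\ref\no 3 \by M. Fuchs
\paper Verallgemeinerte Homotopie-Homomorphismen und klassifizierende R\"aume
\jour Math. Ann. \vol 161 \yr 1965 \pages 197--230 \endref

\ref\no 4 \by B. J. Guillou, J. P. May and M. Merling
\paper Categorical models for equivariant classifying spaces
\paperinfo arXiv:1201.5178 \endref

\ref\no 5 \by J. Huebschmann
\paper Extended moduli spaces and the Kan construction
\paperinfo arXiv:dg-ga/9505005 \endref

\ref\no 6 \by J. Huebschmann
\paper Extended moduli spaces and the Kan construction. II. Lattice gauge theory
\paperinfo arXiv:dg-ga/9506006 \endref

\ref\no 7 \by D. M. Kan
\paper On homotopy theory and c.s.s. groups
\jour Ann. of Math. \vol 68 \yr 1958 \pages 38--53 \endref

\ref\no 8 \by D. M. Kan
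\paper A relation between CW-complexes and free c.s.s. groups
\jour Amer. J. Math. \vol 81 \yr 1959 \pages 512--528 \endref

\ref\no 9 \by R. K. Lashof, J. P. May and G. B. Segal
\paper Equivariant bundles with abelian structural group
\jour Contemp. Math. \vol 19 \yr 1983 \pages 167--176 \endref

\ref\no 10 \by J. P. May
\book The Geometry of Iterated Loop Spaces
\bookinfo Lecture Notes in Math. 271 \publ Springer \yr 1972 \endref

\ref\no 11 \by J. P. May
\book Classifying Spaces and Fibrations
\bookinfo Mem. Amer. Math. Soc. 155 \yr 1975 \endref

\ref\no 12 \by J. Milnor
\paper Construction of universal bundles. I
\jour Ann. of Math. \vol 63 \yr 1956 \pages 272--284 \endref

\ref\no 13 \by D. Quillen
\book Homotopical Algebra
\bookinfo Lecture Notes in Math. 43 \publ Springer \yr 1967 \endref

\ref\no 14 \by C. Rezk
\paper Classifying spaces for 1-truncated compact Lie groups
\jour Algebr. Geom. Topol. \vol 18 \yr 2018 \pages 525--546 \endref

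\ref\no 15 \by G. Segal
\paper Classifying spaces and spectral sequences
\jour Publ. Math. I.H.E.S. \vol 34 \yr 1968 \pages 105--112 \endref

\ref\no 16 \by N. E. Steenrod
\paper A convenient category of topological spaces
\jour Michigan Math. J. \vol 14 \yr 1967 \pages 133--152 \endref

\ref\no 17 \by A. Str\o m
\paper Note on cofibrations
\jour Math. Scand. \vol 19 \yr 1966 \pages 11--14
\moreref \paper II \jour Math. Scand. \vol 22 \yr 1968 \pages 130--142 \endref

\ref\no 18 \by R. M. Vogt
\paper Homotopy homomorphisms and the classifying space functor
\paperinfo arXiv:1203.4978 \endref

\enddocument
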